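\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathfrak V}
\newcommand{\n}{\mathfrak n}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Linear representations of relatively free groups]
{Faithful linear representations of relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

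\begin{abstract}
Let $F_r(\V)$ be the free group of rank $r$ in a proper variety of groups
$\V$. The question of which of these groups are matrix groups goes back to
work of Magnus. We answer it for every $\V$ and every finite $r$: the group
$F_r(\V)$ has a faithful representation over a finite product of fields if and
only if it is virtually nilpotent-by-abelian. We also determine when a single
field of given characteristic suffices. This is a counterpart for groups of
Kemer's representability theorem. In infinite rank we obtain the answer in
characteristic zero, and we show that the free groups of all nilpotent
varieties are representable over a finite product of fields.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

All rings below are associative with $1$, modules are left modules, and matrix
representations have finite degree. A group is \emph{linear} if it embeds in
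$\GL_n(K)$ for a field $K$. It is \emph{quasi-linear} if it embeds in a direct
product of finitely many linear groups, possibly of different characteristics.

A group is \emph{relatively free} if it has the form $F/V$, where $F$ is a
free group and $V$ is a fully invariant subgroup. These are the free groups
$F_r(\V)$ of the varieties of groups $\V$, see \cite{Ne}. Absolutely free
groups are linear, and Magnus \cite{Ma} represented the free metabelian groups
by $2\times2$ triangular matrices. The question of which relatively free
groups have faithful linear representations dates from that period. It is
discussed by Wehrfritz in \cite[pp.~33--34, 40]{W1} and in \cite{W4}.

There is a classical obstruction. By a theorem of Platonov \cite{Pl}, a linear
group that satisfies a non-trivial law has a subgroup of finite index whose
derived subgroup is nilpotent. For finitely generated groups in general this
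condition is far from sufficient. P.~Hall \cite{Ha} constructed continuum many
$2$-generator centre-by-metabelian groups, whereas there are only countably
many finitely generated quasi-linear groups.

The positive results known to us are of two kinds. Some apply to all finitely
generated groups of a variety. This is the case for virtually nilpotent
groups, and for metabelian groups, which are quasi-linear by the work of
Remeslennikov \cite{Re} and Wehrfritz \cite{W2,W3}. The others construct
matrices for particular varieties. Examples are certain centre-by-metabelian
groups \cite{Gu}, the free nilpotent-by-abelian groups \cite{GG}, and the free
groups of class $c$ and exponent $p^e$ of any rank, under conditions such as
$c\le2$ or $c=3\ne p$ \cite{W4}. The corresponding question for the
automorphism groups of relatively free groups was settled by Olshanskii
\cite{Ol}.

For associative algebras there is a general theorem. Kemer \cite{Ke} proved
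that every finitely generated relatively free PI-algebra over an infinite
field embeds in a matrix algebra, and Kanel-Belov, Rowen and Vishne \cite{KRV}
treated arbitrary commutative Noetherian base rings. These results do not
apply directly to $F/V$, because the relations $v-1$, $v\in V$, need not be
preserved by ring substitutions.

\medskip

We prove that, for relatively free groups of finite rank, Platonov's
obstruction and the torsion of unitriangular groups are the only obstructions.

\begin{maintheorem}
Let $G$ be a relatively free group of finite rank which is not a non-abelian
free group. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $G$ is quasi-linear.
\item $G$ embeds in $\GL_n(C)$ for some $n$ and some commutative ring $C$.
\item $G$ has a subgroup $H$ of finite index such that $H'$ is nilpotent.
\end{enumerate}
Moreover, $G$ is linear over some field of characteristic $p$ if and only if
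{\rm(c)} holds for a subgroup $H$ such that $H'$ is
\[
\begin{cases}
\text{torsion-free}, & \text{if $p=0$;}\\
\text{a $p$-group}, & \text{if $p>0$.}
\end{cases}
\]
\end{maintheorem}

The new part is the implication (c)$\Rightarrow$(a). Since (c) passes to
quotients, it gives information about all subvarieties at once.

\begin{corollary}\label{cor:subvarieties}
Let $L$ be a linear group satisfying a non-trivial law, and let $\V$ be any
subvariety of the variety generated by $L$. Then $F_r(\V)$ is quasi-linear for
every finite $r$. In particular, the free groups of $\V$ of all ranks are
residually finite, and $\V$ is generated by its finite groups.
\end{corollary}

\subsection{The idea of the proof and the case of infinite rank}
Write $G=F/V$ and choose $N\supset V$ so that $F/N$ is virtually abelian and
$N/V$ is nilpotent. The group $G$ is built from $F/N$ and from quotients of
the tensor powers of the relation module $M=N/N'$. These tensor powers are
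usually not finitely generated over $F/N$, which is the source of Hall's
examples. We find finitely many endomorphisms of $F$ over which they do become
finitely generated. Together with the left translations, these endomorphisms
generate a ring of operators on a truncation of $\Z F$, and we prove that this
ring is left Noetherian. We then show that its finitely generated modules
embed in modules that are finite over a polynomial ring of scalars. One of
these modules is faithful for $G$.

Several ingredients have precedents. The use of substitutions to obtain
Noetherian modules from verbal subgroups is a standard method in finite basis
proofs, notably in Krasil'nikov's theorem on nilpotent-by-abelian groups
\cite{Kr}. It plays the role that multiplication by traces has in
\cite{Ke,KRV}. Operators given by monic polynomials with constant term $1$
were used by Baumslag \cite{Ba} to embed metabelian groups in finitely
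presented ones. Proposition~\ref{prop:scalars} is a version over $\Z$ of a
special case of Anan'in's theorem on Noetherian affine PI-algebras \cite{An},
see also \cite{GR}. We prove it in full because our rings need not contain a
field.

The Main Theorem also has consequences in infinite rank
(Theorem~\ref{thm:infinite}). The free group $G$ of infinite rank of a proper
variety is linear in characteristic zero exactly when $G'$ is nilpotent and
$G$ is residually torsion-free nilpotent. If the variety is nilpotent, then
$G$ is always quasi-linear. We do not obtain an intrinsic criterion for
non-nilpotent groups of infinite rank in positive characteristic.

\medskip

Background on linear groups and group rings is collected in
\S\ref{sec:prelim}. In \S\ref{sec:necessary} we derive the necessary
conditions and reduce the assertion about a single field to quasi-linearity.
The representations are constructed in \S\ref{sec:construction}, and
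\S\ref{sec:infinite} deals with infinite rank.

\section{Preliminaries}\label{sec:prelim}

For a group $H$, we write $\gamma_k(H)$ for the terms of its lower central
series, $H^m$ for the subgroup generated by its $m$-th powers, and $I_H$ for
the augmentation ideal of $\Z H$. Unmarked tensor products are over $\Z$.

We use Platonov's theorem in the following form, which incorporates the
Lie--Kolchin theorem, see \cite{Pl} or \cite[Ch.~10]{W1}.

\begin{theorem}\label{thm:platonov}
A subgroup of $\GL_n(K)$ that satisfies a non-trivial law has a subgroup of
finite index which is triangularizable over the algebraic closure of $K$.
\end{theorem}

The derived subgroup of a triangular group is unitriangular. It is therefore
nilpotent. It is torsion-free in characteristic $0$, and a $p$-group in
characteristic $p>0$.

Let $F$ be free on $x_1,\dots,x_r$, let $N$ be a normal subgroup, and let
$f\mapsto\bar f$ be the projection onto $\Gamma=F/N$. Conjugation makes
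$M=N/N'$ a $\Z\Gamma$-module. Let $e_1,\dots,e_r$ be the standard basis of
$(\Z\Gamma)^r$. The Fox derivation $d:F\to(\Z\Gamma)^r$ is defined by
$d(x_i)=e_i$ and $d(fg)=d(f)+\bar f\,d(g)$. Its restriction to $N$ induces an
exact sequence of $\Z\Gamma$-modules
\begin{equation}\label{eq:magnus}
0\longrightarrow M\overset{d}{\longrightarrow}(\Z\Gamma)^r
\overset{\partial}{\longrightarrow}I_\Gamma\longrightarrow0,
\qquad \partial(e_i)=\bar x_i-1,
\end{equation}
see \cite{Ma} or \cite[\S II.5]{Br}.

The next two propositions are known. We include the arguments in the form in
which we need them.

\begin{proposition}\label{prop:dimension}
Let $H$ be a nilpotent group whose torsion subgroup has finite exponent. Then
$H\cap(1+I_H^{s+1})=1$ for some $s\ge1$.
\end{proposition}

\begin{proof}
Let $e$ be the exponent of the torsion subgroup $H_0$. By a lemma of Mal'cev,
there is $m\ge1$ such that every element of $H^m$ is an $e$-th power in $H$,
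see \cite[Ch.~6]{Se}. If $h^e\in H_0$, then $h\in H_0$ and so $h^e=1$. Thus
$H^m\cap H_0=1$, and $H$ embeds in $H/H_0\times H/H^m$. This is a finite
product of nilpotent groups, each of which is torsion-free or a $p$-group of
finite exponent.

The $k$-th dimension subgroup of a group $L$ over $\Q$ is the isolator of
$\gamma_k(L)$. Over $\mathbb F_p$ it is
$\prod_{ip^j\ge k}\gamma_i(L)^{p^j}$. These are the theorems of Jennings, Hall
and Lazard, see \cite[Ch.~IV]{Pa}. For each of our factors the appropriate one
of these subgroups is trivial when $k$ is large, and it contains the image of
$H\cap(1+I_H^k)$.
\end{proof}

The quasi-linearity of groups of module automorphisms is due to Wehrfritz
\cite{W3}.

\begin{proposition}\label{prop:aut}
Let $W$ be a finitely generated module over $T=\Z[t_1,\dots,t_m]$. Then
$\Aut_T(W)$ is quasi-linear.
\end{proposition}

\begin{proof}
Take a primary decomposition $0=\bigcap_iQ_i$ in $W$, with $Q_i$ being
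$\mathfrak p_i$-primary, and choose $e$ so that
$\mathfrak p_i^eW\subset Q_i$ for all $i$. The kernel of
$W\to W_{\mathfrak p_i}/\mathfrak p_i^eW_{\mathfrak p_i}$ lies in $Q_i$. It is
therefore enough to show that $\Aut_O(U)$ is linear when
$O=T_{\mathfrak p}/\mathfrak p^eT_{\mathfrak p}$ and $U$ is an $O$-module of
finite length.

The residue field of $O$ is finitely generated. Let $p\ge0$ be its
characteristic, and lift to $O$ a transcendence basis over the prime field.
This gives a local homomorphism $D\to O$ with finite residue field extension,
where $D$ is the localization of $\Z[Y_1,\dots,Y_l]$ at the prime ideal $(p)$.
Hence $U$ has finite length over $D$. If $p=0$, then $D$ is a field and we are
done.

If $p>0$, then $D$ is a discrete valuation ring with uniformizer $p$. Let $K$
be an algebraic closure of $D/pD$, and let $\mathbb W$ be the ring of Witt
vectors of $K$. Sending the $Y_i$ to their Teichm\"uller representatives gives
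a faithfully flat map $D\to\mathbb W$. Thus $\Aut_D(U)$ embeds in the
automorphism group of
\[
\mathbb W\otimes_DU\simeq\bigoplus_i\mathbb W/p^{e_i}\mathbb W .
\]
An endomorphism of this module is a matrix $(p^{\max(e_i-e_j,0)}a_{ij})$ with
$a_{ij}\in\mathbb W/p^{\min(e_i,e_j)}\mathbb W$. The Witt coordinates of the
$a_{ij}$ identify the set of endomorphisms with an affine space over $K$, on
which composition is a polynomial map. The automorphism group is then the
affine algebraic group $\{(a,b):ab=ba=1\}$, which is linear over $K$.
\end{proof}

\section{The necessary conditions and the choice of the field}
\label{sec:necessary}

In this section $G$ is any finitely generated group satisfying a non-trivial
law. The groups in the Main Theorem are of this kind: if $G=F/V$, then the
elements of $V$ are laws of $G$, and if $V=1$, then $G$ is cyclic by
assumption.

\begin{proposition}\label{prop:necessary}
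If $G\subset\GL_n(C)$ for a commutative ring $C$, then $G$ has a subgroup $H$
of finite index such that $H'$ is nilpotent. If $C$ is a field of
characteristic $p$, then $H'$ can be taken torsion-free for $p=0$, and a
$p$-group for $p>0$.
\end{proposition}

\begin{proof}
For a field this follows from Theorem~\ref{thm:platonov}. In general we may
assume that $C$ is finitely generated. It then has finitely many minimal
primes $\mathfrak p_i$, and their intersection $J$ satisfies $J^e=0$ for some
$e$. By Theorem~\ref{thm:platonov}, some subgroup $H$ of finite index is
triangularizable over the algebraic closure of the fraction field of each
$C/\mathfrak p_i$. A product of $n$ matrices $h-1$, with $h\in H'$, has all
its entries in $J$. So a product of $ne$ such matrices is zero, and
$\gamma_{ne}(H')=1$.
\end{proof}

\begin{proposition}\label{prop:onefield}
Let $p$ be zero or a prime. Assume that $G$ is quasi-linear and has a subgroup
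$H$ of finite index such that $H'$ is torsion-free if $p=0$, and a $p$-group
if $p>0$. Then $G$ is linear over a field of characteristic $p$.
\end{proposition}

\begin{proof}
Embed $G$ in $\prod_i\GL_{n_i}(K_i)$ with the $K_i$ algebraically closed.
After shrinking $H$, we may assume that it is triangular in every factor. Let
$\rho$ be the projection onto the product of the factors of characteristic
$p$. Then $H'\cap\ker\rho$ embeds in a finite product of unitriangular groups
of characteristics different from $p$. This product is periodic if $p=0$, and
has no element of order $p$ if $p>0$. In both cases $H'\cap\ker\rho=1$.

It follows that $H$ embeds in $\rho(H)\times H/H'$. Finitely many fields of
characteristic $p$ embed in a common field, and a finitely generated abelian
group is linear in every characteristic. Hence $H$ is linear in characteristic
$p$, and the induced representation of $G$ is faithful.
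\end{proof}

\section{The construction of faithful representations}
\label{sec:construction}

We now prove the following theorem, which requires less than full invariance.

\begin{theorem}\label{thm:general}
Let $F$ be a free group of finite rank, and let $V\subset N$ be normal
subgroups of $F$ such that $F/N$ is virtually abelian and $N/V$ is nilpotent.
Let
\[
E=\{\varphi\in\End(F):\varphi(f)N=fN\text{ for all }f\in F\},
\]
and assume that $\varphi(V)\subset V$ for all $\varphi\in E$. Then $F/V$ is
quasi-linear.
\end{theorem}

Until the theorem is proved, we keep its hypotheses and the notation of
\eqref{eq:magnus}. The monoid $E$ preserves $N$, so it acts on $M$. Since $F$
is free, the map
\[
\varphi\mapsto(\nu_1(\varphi),\dots,\nu_r(\varphi)),\qquad
\nu_i(\varphi)=\varphi(x_i)x_i^{-1},
\]
is a bijection from $E$ onto the direct product of $r$ copies of $N$.

Let $A$ be an abelian normal subgroup of finite index in $\Gamma$. It is
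finitely generated. Let $Z$ be the subring of $\Z A$ generated by the
coefficients of the polynomials
$\prod_{\gamma\in\Gamma/A}(X-\gamma a\gamma^{-1})$, where $a$ runs over a
finite set generating $A$ as a monoid. Then $Z$ is a finitely generated
central subring of $\Z\Gamma$, and $\Z\Gamma$ is a finitely generated
$Z$-module. By \eqref{eq:magnus}, so is $M$. We fix a finite set $\Sigma$ of
ring generators of $Z$. After subtracting integers from them, we may assume
that $\Sigma\subset I_\Gamma$.

\begin{proposition}\label{prop:realize}
For every $u\in Z$ with $u-1\in I_\Gamma$ there is $\varphi\in E$ that acts on
$M$ as multiplication by $u$.
\end{proposition}

\begin{proof}
Choose $v\in(\Z\Gamma)^r$ with $\partial(v)=u-1$. Since $u$ is central, the
element $(u-1)e_i-(\bar x_i-1)v$ lies in $\ker\partial$. It therefore equals
$d(n_i)$ for some $n_i\in N$. Define $\varphi\in E$ by $\varphi(x_i)=n_ix_i$.
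Then
\[
d(\varphi(f))=u\,d(f)-(\bar f-1)v\qquad\text{for all }f\in F,
\]
because both sides are derivations of $F$ and they agree on the $x_i$. For
$f\in N$ this reads $d(\varphi(f))=u\,d(f)$.
\end{proof}

Such an endomorphism acts on $M^{\otimes k}$ as $u\otimes\dots\otimes u$. We
need enough operators of this form, in all characteristics at the same time.
Define polynomials in $\Z[X]$ by
\[
q_1=1+X,\qquad q_{i+1}=1+Xq_1\cdots q_i .
\]
They are monic and non-constant, their constant terms are $1$, and any two of
them generate the unit ideal.

\begin{proposition}\label{prop:integral}
The ring $\Z[X_1,\dots,X_k]$ is integral over the subring generated by the
elements
\[
Q_i=q_i(X_1)\cdots q_i(X_k),\qquad 1\le i\le k .
\]
\end{proposition}

\begin{proof}
The integral closure of a subring of a field is the intersection of the
valuation rings containing it. So let $\omega$ be a valuation of
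$\Q(X_1,\dots,X_k)$ with $\omega(Q_i)\ge0$ for $1\le i\le k$. We must show
that $J=\{j:\omega(X_j)\ge0\}$ has $k$ elements.

Suppose that $|J|<k$. For $j\in J$ we have $\omega(q_i(X_j))\ge0$ for all $i$.
The inequality is strict for at most one $i$, since the $q_i$ are pairwise
comaximal. Hence some $i\le k$ satisfies $\omega(q_i(X_j))=0$ for all
$j\in J$. For $j\notin J$ we have
$\omega(q_i(X_j))=\deg(q_i)\,\omega(X_j)<0$, because $q_i$ is monic. This
gives $\omega(Q_i)<0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tame}
For every $b\ge1$ there are $\varphi_1,\dots,\varphi_l\in E$ which act on $M$
as elements of $Z$ and have the following property. For $0\le k\le b$, the
group $M^{\otimes k}$ is a finitely generated module over
$\Z[y_1,\dots,y_l]$, where $y_j$ acts as $\varphi_j^{\otimes k}$.
\end{corollary}

\begin{proof}
Take the endomorphisms given by Proposition~\ref{prop:realize} for the
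elements $u=q_i(z)$, with $z\in\Sigma$ and $1\le i\le b$. The case $k=0$ is
trivial. For $1\le k\le b$, the module $M^{\otimes k}$ is finitely generated
over $Z^{\otimes k}$. The latter ring is generated by the finitely many
elements $1\otimes\dots\otimes z\otimes\dots\otimes1$ with $z\in\Sigma$. By
Proposition~\ref{prop:integral}, they are integral over the subring generated
by the $q_i(z)^{\otimes k}$. So $Z^{\otimes k}$ is a finitely generated module
over that subring.
\end{proof}

\begin{corollary}\label{cor:torsion}
The torsion subgroup of $N/V$ has finite exponent.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:tame} with $b$ at least the class of $N/V$. Since $V$
is $E$-invariant, $E$ acts on $N/V$. The $k$-fold commutator induces an
$E$-equivariant surjection
\[
M^{\otimes k}\longrightarrow\gamma_k(N/V)/\gamma_{k+1}(N/V).
\]
Thus each lower central factor of $N/V$ is a Noetherian
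$\Z[y_1,\dots,y_l]$-module. Its $\Z$-torsion is a finitely generated
submodule, and so has finite exponent. The product of these exponents kills
every torsion element of $N/V$.
\end{proof}

By Proposition~\ref{prop:dimension} we can now fix $s\ge1$ such that
\begin{equation}\label{eq:choice}
(N/V)\cap\big(1+I_{N/V}^{s+1}\big)=1 .
\end{equation}
Let $\n$ be the kernel of $\Z F\to\Z\Gamma$, so that $\n^k=\Z F\,I_N^k$. Put
\[
P=\Z F/\n^{s+1}\qquad\text{and}\qquad B=\Z N/I_N^{s+1}.
\]
Take $\varphi_1,\dots,\varphi_l$ as in Corollary~\ref{cor:tame} for
$b=(r+1)s$, and let $E_0\subset E$ be the monoid they generate. Let $S$ be the
monoid $F\times E_0$ with product
\[
(g,\varphi)(h,\psi)=(g\varphi(h),\varphi\psi).
\]
It acts on $\Z F$ by $(g,\varphi)\cdot f=g\varphi(f)$, and this action
preserves every $\n^k$. We denote by $\cR$ the image of $\Z S$ in
$\End_\Z(P)$.

\begin{theorem}\label{thm:noetherian}
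The ring $\cR$ is left Noetherian. It has a nilpotent ideal $\cN$ such that
$\cR/\cN$ is a finitely generated module over a finitely generated central
subring.
\end{theorem}

\begin{proof}
The polynomial ring $\Lambda=\Z\Gamma[y_1,\dots,y_l]$ is a finitely generated
module over its central subring $Z[y_1,\dots,y_l]$. Let $(g,\varphi)\in S$ act
on
\[
U_k=\Z\Gamma\otimes M^{\otimes k}
\]
as $\bar g\otimes\varphi^{\otimes k}$. The rings $\Z S$ and $\Lambda$ have the
same image in $\End_\Z\big(\bigoplus_kU_k\big)$. By Corollary~\ref{cor:tame},
$U_k$ is therefore a Noetherian $\Z S$-module for $k\le(r+1)s$.

\medskip
\noindent\textbf{Step 1: the nilpotent ideal.}
There are $S$-equivariant surjections
\begin{equation}\label{eq:layers}
U_k\to\n^k/\n^{k+1},\qquad
\bar f\otimes n_1N'\otimes\dots\otimes n_kN'\mapsto f(n_1-1)\cdots(n_k-1).
\end{equation}
Let $\cN$ be the annihilator in $\cR$ of $\bigoplus_{k=0}^s\n^k/\n^{k+1}$.
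Then $\cN^{s+1}=0$, and \eqref{eq:layers} shows that $\cR/\cN$ is a quotient
of $\Lambda$. This proves the second assertion.

\medskip
\noindent\textbf{Step 2: an auxiliary Noetherian module.}
For $1\le i\le r$, the formula
\[
(g,\varphi)\cdot n=\varphi(nx_i)x_i^{-1}=\varphi(n)\nu_i(\varphi),
\qquad n\in N,
\]
defines an action of $S$ on $\Z N$ that preserves the ideals $I_N^k$. Let
$B_i$ be $B$ with this action. Since $\nu_i(\varphi)-1\in I_N$, the natural
surjection $M^{\otimes k}\to I_N^k/I_N^{k+1}$ is equivariant when
$(g,\varphi)$ acts on its source as $\varphi^{\otimes k}$. Consider
\[
\Omega=P\otimes B_1\otimes\dots\otimes B_r
\]
with the diagonal action of $S$. Filter it by the images of the tensor
products of the terms of the $\n$-adic and $I_N$-adic filtrations, according
to total degree. The filtration vanishes in degrees above $(r+1)s$, and its
$k$-th factor is a quotient of a finite direct sum of copies of $U_k$. Hence
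$\Omega$ is a Noetherian $\Z S$-module. The map
\[
\tau:\Z S\to\Omega,\qquad
\tau(\sigma)=\sigma\cdot(1\otimes\dots\otimes1),
\]
is a homomorphism of $\Z S$-modules, and
$\tau(g,\varphi)=g\otimes\nu_1(\varphi)\otimes\dots\otimes\nu_r(\varphi)$.

\medskip
\noindent\textbf{Step 3: $\ker\tau$ annihilates $P$.}
Let $L$ be the direct product of $r$ copies of $N$. Call a map
$\alpha:L\to\Z F$ \emph{filtered} if its linear extension sends $I_L^k$ into
$\n^k$ for all $k\ge0$. Constant maps are filtered. So are the maps
$(n_1,\dots,n_r)\mapsto n_i^{\pm1}$, because they extend to ring homomorphisms
or anti-homomorphisms sending $I_L$ into $\n$.

The pointwise product of two filtered maps $\alpha$ and $\beta$ is filtered.
Indeed, it is the composite of the diagonal
$\Delta:\Z L\to\Z L\otimes\Z L$, the map $\alpha\otimes\beta$, and the
multiplication of $\Z F$. The identity
$\Delta(h-1)=(h-1)\otimes h+1\otimes(h-1)$, for $h\in L$, gives
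\[
\Delta(I_L^k)\subset\sum_{i+j=k}I_L^i\otimes I_L^j,
\]
and the claim follows.

Consequently, for each word $f\in F$, the map
\[
\alpha_f(n_1,\dots,n_r)=f(n_1x_1,\dots,n_rx_r)
\]
is filtered. The kernel of $\Z L=(\Z N)^{\otimes r}\to B^{\otimes r}$ lies in
$I_L^{s+1}$, so $\alpha_f$ induces an additive map $B^{\otimes r}\to P$.
Define $\varepsilon_f:\Omega\to P$ by
$\varepsilon_f(a\otimes w)=a\,\alpha_f(w)$, for $a\in P$ and
$w\in B^{\otimes r}$. Then $\varepsilon_f(\tau(g,\varphi))=g\varphi(f)$, and
by linearity
\[
\sigma\cdot f=\varepsilon_f(\tau(\sigma))\quad\text{in $P$,}
\qquad\text{for all }\sigma\in\Z S .
\]
The elements of $F$ span $P$, so $\ker\tau$ annihilates $P$.

\medskip

By Step 3, the left $\Z S$-module $\cR$ is a quotient of
$\im\tau\subset\Omega$. By Step 2 it is Noetherian, and its submodules are
the left ideals of $\cR$.
\end{proof}

The central subring of $\cR/\cN$ need not lift to $\cR$. The next proposition
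supplies commuting scalars by enlarging the module instead.

\begin{proposition}\label{prop:scalars}
Let $\cR$ be any left Noetherian ring with a nilpotent ideal $\cN$. Let
$T=\Z[t_1,\dots,t_m]$, and let $\theta$ be a homomorphism from $T$ to the
centre of $\cR/\cN$ which makes $\cR/\cN$ a finitely generated $T$-module.
Then every finitely generated $\cR$-module $X$ embeds, as an $\cR$-module, in
a $(T\otimes\cR)$-module that is finitely generated over $T$.
\end{proposition}

\begin{proof}
It suffices to prove the following. If $Y\subset X$ is a submodule with
$\cN Y=0$, then there is an $\cR$-linear map $X\to W$, injective on $Y$, where
$W$ is a $(T\otimes\cR)$-module finitely generated over $T$. Indeed, we can
apply this to the finitely many non-zero submodules
$\cN^iX/\cN^{i+1}X\subset X/\cN^{i+1}X$ and take the direct sum of the
resulting maps.

Let $T$ act on $Y$ through $\theta$. This makes $Y$ a $(T\otimes\cR)$-module.
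Let $L_0$ be the kernel of the multiplication map $T\otimes Y\to Y$. Since $T$
is free over $\Z$, we have inclusions of $(T\otimes\cR)$-modules
\[
L_0\subset T\otimes Y\subset T\otimes X,
\]
and the last module is Noetherian by Hilbert's basis theorem. Choose a
submodule $L\subset T\otimes X$ maximal subject to $L\cap(T\otimes Y)=L_0$,
and put $W=(T\otimes X)/L$. The map $x\mapsto1\otimes x+L$ identifies $Y$ with
the submodule $(T\otimes Y)/L_0$ of $W$. By the maximality of $L$, every
non-zero submodule of $W$ meets $Y$ non-trivially.

It remains to show that $W$ is finitely generated over $T$. Let
\[
W_i=\{w\in W:\cN^iw=0\}.
\]
These are submodules, $Y\subset W_1$, and $W_i=W$ for large $i$.

We first consider $W_1$, which is a Noetherian module over
$T\otimes(\cR/\cN)$. The central elements
$\delta_j=t_j\otimes1-1\otimes\theta(t_j)$ act on it as endomorphisms that
vanish on $Y$. The kernels of their powers stabilize, so
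$\ker\delta_j^e\cap\im\delta_j^e=0$ for large $e$. Then $\im\delta_j^e$ meets
$Y$ trivially, and hence it is zero. Thus the ideal $\mathfrak d$ generated by
the $\delta_j$ acts nilpotently on $W_1$. Each factor
$\mathfrak d^aW_1/\mathfrak d^{a+1}W_1$ is a finitely generated
$\cR/\cN$-module on which $T$ acts through $\theta$. Therefore $W_1$ is
finitely generated over $T$.

Now write $\cN=\cR a_1+\dots+\cR a_h$. The map
\[
W_{i+1}\to W_i^{\oplus h},\qquad w\mapsto(a_1w,\dots,a_hw),
\]
is $T$-linear and has kernel $W_1$. Since $T$ is Noetherian, it follows by
induction that every $W_i$ is finitely generated over $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G=F/V$ and
\[
X=\Z G\big/\Z G\,I_{N/V}^{s+1}.
\]
Since $V$ is $E$-invariant, the action of $S$ on $P$ descends to its quotient
$X$. So $X$ is an $\cR$-module, generated by $1$. The group $F\subset S$ acts
on $X$ through $G$, by left multiplication.

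This action of $G$ is faithful. Indeed, suppose that $g\in G$ fixes $1\in X$,
that is, $g-1\in\Z G\,I_{N/V}^{s+1}$. Projecting to $\Z\Gamma$ gives
$g\in N/V$. Decomposing $\Z G$ along the cosets of $N/V$ gives
$g-1\in I_{N/V}^{s+1}$. Then $g=1$ by \eqref{eq:choice}.

By Theorem~\ref{thm:noetherian} and Proposition~\ref{prop:scalars}, there is a
polynomial ring $T$ over $\Z$ such that $X$ embeds in a
$(T\otimes\cR)$-module finitely generated over $T$. Let $W$ be the $T$-span of
$X$ in this module. It is finitely generated over $T$, the group $F$ acts on
it $T$-linearly, and $V$ acts trivially. Hence $G$ embeds in $\Aut_T(W)$,
which is quasi-linear by Proposition~\ref{prop:aut}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
To see that (a) implies (b), take for $C$ a finite product of fields.
Proposition~\ref{prop:necessary} shows that (b) implies (c). Assume (c), and
write $G=F/V$ with $F$ free of finite rank and $V$ fully invariant. We may
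take $H$ normal in $G$. The preimage $N$ of $H'$ in $F$ then satisfies the
hypotheses of Theorem~\ref{thm:general}, and (a) follows. The last assertion
is now a consequence of Propositions~\ref{prop:necessary} and
\ref{prop:onefield}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subvarieties}]
By Theorem~\ref{thm:platonov}, $L$ has a normal subgroup $L_0$ of finite index
with $\gamma_{c+1}(L_0')=1$ for some $c$. Let $F$ be free of finite rank $r$,
and let $R$ be the intersection of the kernels of the finitely many
homomorphisms $F\to L/L_0$. Then $R$ has finite index, and $\gamma_{c+1}(R')$
consists of laws of $L$. Thus $F_r(\V)$ satisfies (c) and is quasi-linear.
Finitely generated linear groups are residually finite by Mal'cev's theorem
\cite[Ch.~4]{W1}. Finally, the retractions onto free groups of finite rank
separate the elements of any free group of $\V$.
\end{proof}

\section{The free groups of infinite rank}\label{sec:infinite}

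\begin{theorem}\label{thm:infinite}
Let $G$ be a free group of infinite rank in a proper variety $\V$.
\begin{enumerate}[\rm(1)]
\item $G$ is linear over some field of characteristic zero if and only if $G'$
is nilpotent and $G$ is residually torsion-free nilpotent.
\item If $\V$ is nilpotent, then $G$ is quasi-linear. If moreover $\V$ has
exponent a power of a prime $p$, then $G$ is linear over some field of
characteristic $p$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:generic}
We recall the classical construction with generic matrices. Let
$\mathbf G\subset\GL_n(K)$ be a connected algebraic group over an
algebraically closed field, and let $J$ be a set. The tensor product $C_J$,
over $K$, of copies of $K[\mathbf G]$ indexed by $J$ is a domain. The
projections $\mathbf G^J\to\mathbf G$ define matrices $g_j\in\GL_n(C_J)$, and
a word vanishes on them exactly when it is a law of $\mathbf G$. So the $g_j$
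freely generate a free group of the variety generated by $\mathbf G$. This
group is linear over the fraction field of $C_J$.
\end{remark}

We also use the Mal'cev correspondence, see \cite[Ch.~6]{Se}. A finitely
generated torsion-free nilpotent group $H$ is Zariski dense in
$\exp\mathfrak h$, where $\mathfrak h$ is its rational Lie algebra, and so are
its subgroups of finite index. Word maps are polynomial, so all these groups
satisfy the same laws. The following reduction of the number of generators is
a standard highest weight argument.

\begin{proposition}\label{prop:rank}
Let $H_0$ be a finitely generated torsion-free nilpotent group with
$\gamma_{c+1}(H_0')=1$, where $c\ge1$. Then some torsion-free nilpotent group
$H$ on $3c$ generators has the same laws as $H_0$.
\end{proposition}

\begin{proof}
Put $r=3c$, and let $\mathfrak h$ be the Lie algebra of $H_0$. Let
$\mathfrak l_m$ be the free algebra on $U=\Q^m$ in the variety of Lie algebras
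generated by $\mathfrak h$. It embeds in a Cartesian power of $\mathfrak h$.
Fix $m\ge r$ so large that $\mathfrak h$ is a quotient of $\mathfrak l_m$.

The algebra $\mathfrak l_m$ is a polynomial $\GL(U)$-module. Its
abelianization is a quotient of $U$. The $k$-th lower central factor of
$\mathfrak l_m'$ is a quotient of
$\big(\operatorname{Sym}(U)\otimes\bigwedge^2U\big)^{\otimes k}$, and it
vanishes for $k>c$. By the Littlewood--Richardson rule, all highest weights in
$\mathfrak l_m$ have at most $r$ non-zero parts. Hence every highest weight
vector lies in the retract $\mathfrak l_r$ generated by the first $r$
generators.

The intersection of the kernels of all homomorphisms
$\mathfrak l_m\to\mathfrak l_r$ is a $\GL(U)$-submodule. It contains no
highest weight vector, so it is zero, and $\mathfrak l_m$ embeds in a
Cartesian power of $\mathfrak l_r$. It follows that $\exp\mathfrak l_r$ and
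$\exp\mathfrak h$ have the same laws. We take for $H$ the Zariski dense
subgroup of $\exp\mathfrak l_r$ generated by the exponentials of the $r$ free
generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We begin with (1). Suppose that $G\subset\GL_n(K)$, with $K$ algebraically
closed of characteristic zero. Let $\mathbf G$ be the identity component of
the Zariski closure of $G$. It belongs to $\V$. Infinitely many free
generators $x_0,x_1,\dots$ of $G$ lie in one coset of $\mathbf G$, so
$x_0^{-1}x_i\in\mathbf G$ for all $i$. The retraction that kills $x_0$ maps
the subgroup generated by these elements onto a free group of $\V$ of
countable rank. Thus $\mathbf G$ generates $\V$. Being connected, $\mathbf G$
is triangularizable by Theorem~\ref{thm:platonov}, and hence $G'$ is
nilpotent.

Now let $J$ be finite in Remark~\ref{rmk:generic}, and let
$\mathfrak m\subset C_J$ be the maximal ideal of the identity of
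$\mathbf G^J$. The $g_j$ are congruent to $1$ modulo $\mathfrak m$. Their
images in $\GL_n(C_J/\mathfrak m^k)$ therefore generate a torsion-free
nilpotent group, and $\bigcap_k\mathfrak m^k=0$ by Krull's theorem. So the
free groups of $\V$ of finite rank are residually torsion-free nilpotent, and
the same holds for $G$.

Conversely, suppose that $G$ is residually torsion-free nilpotent and that
$\gamma_{c+1}(G')=1$ with $c\ge1$. The subgroup $G_0=F_{3c}(\V)$ of $G$ is
torsion-free, so it is linear in characteristic zero by the Main Theorem. Let
$\mathbf G\in\V$ be the identity component of its Zariski closure. By
Remark~\ref{rmk:generic}, it suffices to show that $\mathbf G$ generates $\V$.

Let $w$ be a word which is not a law of $\V$. It fails in some finitely
generated torsion-free nilpotent group of $\V$. By
Proposition~\ref{prop:rank}, it fails in a torsion-free nilpotent quotient $H$
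of $G_0$. It then fails in every subgroup of finite index of $H$, in
particular in the image of $G_0\cap\mathbf G$. So $w$ is not a law of
$\mathbf G$, and (1) is proved.

For (2), let $F$ be free of rank $2$ and let $N=F'$, which is free of
countably infinite rank. Let $V$ be the verbal subgroup of $N$ defined by
$\V$. Then $V$ is fully invariant in $F$, and $(F/V)'=N/V$ is nilpotent. By
the Main Theorem, $F/V$ is quasi-linear, and it is linear in characteristic
$p$ if $\V$ has $p$-power exponent. The same is true of its subgroup $N/V$,
the free group of $\V$ of countable rank. Every finitely generated subgroup of
$G$ embeds in $N/V$, so $G$ embeds in an ultrapower of $N/V$. An ultrapower of
$\prod_i\GL_{n_i}(K_i)$ is a group of the same form over the ultrapowers of
the fields $K_i$, and (2) follows.
\end{proof}

\end{document}
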